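\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sums of lens spaces bounding definite manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lisca determined the connected sums of lens spaces that bound smooth rational homology balls. We extend his obstruction to negative definite fillings with arbitrary second Betti number $k$. The result is a pair of linear inequalities on the continued fraction coefficients. They are sharp for sums of up to $3k$ lens spaces, and for $k=0$ they give back Lisca's classification. We apply them to embeddings in definite 4--manifolds and to sums of 2--bridge knots.
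\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Casson asked which rational homology 3--spheres bound rational homology 4--balls~\cite[Problem~4.5]{Ki}. Lisca settled the question for lens spaces in~\cite{Li1} and for their connected sums in~\cite{Li2}. A rational ball is a definite filling with $b_2=0$. The purpose of this paper is to extend the main theorem of~\cite{Li2} to definite fillings with any value of $b_2$. All manifolds are smooth, compact and oriented.

The \emph{string} of $L(p,q)$ is the sequence of integers $b_i\geq 2$ such that $p/q=b_1-1/(b_2-1/(\cdots))$. A connected sum $Y$ of $h$ lens spaces bounds the negative definite plumbing $P_Y$ prescribed by the strings of its summands. List the entries of all these strings in decreasing order, $a_1\geq\dots\geq a_n$, call them the \emph{weights} of $Y$, and set
\[
I_k(Y):=\sum_{i>k}(a_i-3).
\]
Thus $I(Y):=I_0(Y)$ is Lisca's invariant, and $I_k(Y)$ is what remains of it when the $k$ largest weights are discarded. By~\cite[Lemma~4.2]{Li2},
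\begin{equation}\label{e:dual}
I(Y)+I(-Y)=-2h.
\end{equation}

For $r\geq 2$ let $\FF_r$ be the family of lens spaces $L(m^2r,mrl+1)$ with $m>l>0$ and $(m,l)=1$. Each member of $\FF_r$ is rationally homology cobordant to $L(r,1)$~\cite[Section~3]{Li2}. Following Aceto, Celoria and Park~\cite{ACP}, we call $Y$ \emph{reduced} if
\begin{itemize}
\item no summand bounds a rational ball;
\item no two summands are mirror images of each other;
\item no summand, with either orientation, belongs to some $\FF_r$.
\end{itemize}
To obtain the \emph{reduced form} of any $Y$, replace each summand $\pm L$ with $L\in\FF_r$ by $\pm L(r,1)$, and then discard mirror pairs and summands that bound rational balls. The rational homology cobordism class does not change. In these terms \cite[Theorem~1.1]{Li2} says that $Y$ bounds a rational ball if and only if its reduced form is $S^3$.

\begin{thm}\label{t:main}
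Let $Y$ be a connected sum of $h$ lens spaces which bounds a negative definite 4--manifold $W$ with $b_2(W)=k$. Then
\begin{enumerate}
\item $I_k(Y)\leq k+h$;
\item if $Y$ is reduced, $I_k(Y)\leq 4k-2h$.
\end{enumerate}
Conversely, whenever $1\leq h\leq 3k$ there is a reduced sum $Y$ of $h$ lens spaces which bounds a negative definite 4--manifold with $b_2=k$ and satisfies
\[
I_k(Y)=\min\{k+h,\ 4k-2h\}.
\]
\end{thm}

No assumption is made on $H_1(W)$. If a reduced $Y$ bounds a rational ball, then (2) applies with $k=0$ to both $Y$ and $-Y$. Adding the two inequalities and using~\eqref{e:dual} gives $h=0$, which is Lisca's theorem. This is not an independent proof of it, since our proof of (2) uses his analysis of full rank embeddings. The proof of (1) does not use that analysis.

For a single lens space, (1) reads
\[
\sum_{i>k}(a_i-3)\leq k+1,
\]
and equality occurs for every $k$. For instance, if a lens space bounds a negative definite manifold with $b_2=1$, then the numbers $a_i-3$, the largest one omitted, add up to at most $2$.

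Using fillings of both signs we obtain a quantitative form of Lisca's theorem. Let $T(Y)$ be the largest number that is a weight of $Y$ or of $-Y$.

\begin{cor}\label{c:embed}
Suppose that a connected sum of lens spaces $Y$ embeds in a closed definite 4--manifold $X$ with $b_1(X)=0$. Then the reduced form of $Y$ has at most
\[
\tfrac12\,(T(Y)+1)\,b_2(X)
\]
summands. In particular, if $Y$ has infinite order in the rational homology cobordism group, then the least $b_2$ of such an $X$ containing $\#^NY$ grows linearly with $N$.
\end{cor}

\begin{cor}\label{c:knots}
Let $K$ be a connected sum of 2--bridge knots with double branched cover $Y$. If $K$ bounds null--homologous disks in both punctured $\#^r\CP^2$ and punctured $\#^s\overline{\CP}{}^2$, then $K$ is concordant to a sum of at most $(T(Y)+1)(r+s)$ 2--bridge knots.
\end{cor}

Earlier work on definite fillings of lens spaces with $b_2>0$ is mostly concerned with the two ends of the range $0<k\leq n$. Aceto and Park~\cite{AP} proved that $k\geq n$ when all weights are at least $6$. Aceto, McCoy and Park~\cite{AMP} classified the sums for which $k\geq n$ always holds, and found lens spaces with no small definite filling of either sign. Fung and Park~\cite{FP} classified the sums for which $k\geq n-1$ always holds, and showed that for each fixed value of $n-k$ the lattice obstruction is governed by finitely many forbidden subgraphs. For the manifolds they cover, these results can be stronger than Theorem~\ref{t:main}. Fillings with $b_2=1$ are studied in~\cite{Ba,JPP}. Theorem~\ref{t:main} applies to all strings and all $k$ at once.

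We do not classify the sums that bound a definite manifold with a given $b_2>0$, and we do not know whether (2) is attained when $h>3k$. Nor do we know whether Corollary~\ref{c:embed} holds with a constant independent of $T(Y)$. An example in Section~\ref{s:coro} shows that our lattice obstruction cannot give such a constant.

As in~\cite{Li1,Li2}, the obstruction comes from Donaldson's theorem~\cite{Do}, and we study it by contracting linear sets of vectors. The contractions and the invariant $I$ are Lisca's. The new ingredient is Proposition~\ref{p:key}, an inequality valid for embeddings of any corank.

Section~\ref{s:coro} deduces the corollaries from Theorem~\ref{t:main}. Section~\ref{s:examples} constructs the extremal examples. Section~\ref{s:algebra} contains the lattice theory, and Section~\ref{s:main} derives the inequalities (1) and (2) from it.

\section{Proof of Corollaries~\ref{c:embed} and~\ref{c:knots}}\label{s:coro}

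Suppose that $Y$ and $-Y$ bound negative definite manifolds with second Betti numbers $k$ and $k'$, and let $h$ be the number of summands of the reduced form of $Y$. We claim that
\begin{equation}\label{e:twosided}
2h\leq (T(Y)+1)(k+k').
\end{equation}
Attaching a rational homology cobordism to a filling does not change its rational intersection form. Passing to the reduced form does not increase $T=T(Y)$, because a string in $\FF_r$ has an entry larger than $r$. So we may assume that $Y$ is reduced.

If $k\leq n$, then $I(Y)\leq I_k(Y)+k(T-3)$, and Theorem~\ref{t:main}(2) gives
\[
I(Y)+2h\leq (T+1)k.
\]
If $k>n$ this inequality is trivial, as $I(Y)+2h\leq n(T-1)$. Adding the corresponding inequality for $-Y$ and using~\eqref{e:dual} proves~\eqref{e:twosided}.

\begin{proof}[Proof of Corollary~\ref{c:embed}]
Orient $X$ to be negative definite. Since $b_1(X)=0$, the manifold $Y$ cuts $X$ into negative definite fillings of $Y$ and $-Y$, whose second Betti numbers add up to $b_2(X)$. Now apply~\eqref{e:twosided}.

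If $Y$ has infinite order, its reduced form has a summand that is not its own mirror image. The reduced form of $\#^NY$ contains at least $N$ copies of that summand, so $b_2(X)\geq 2N/(T(Y)+1)$. The double plumbing $P_{\#^NY}\cup P_{-\#^NY}$ gives a linear upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:knots}]
The double covers branched along the two disks are fillings of $Y$ with second Betti numbers $2r$ and $2s$. Their signatures are $2r+\operatorname{sign}(K)$ and $-2s+\operatorname{sign}(K)$. Hence $\operatorname{sign}(K)=0$, and the two covers are definite of opposite signs (compare~\cite{CHH}). By~\eqref{e:twosided}, the reduced form of $Y$ has at most $(T(Y)+1)(r+s)$ summands, all of odd order. It is therefore the double branched cover of a sum of that many 2--bridge knots. This sum is concordant to $K$, because the double branched cover homomorphism is injective on the subgroup generated by 2--bridge knots~\cite[Section~2]{ACP}.
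\end{proof}

Here is the example announced in the introduction. Let
\[
Y=\#_{i=1}^h(-1)^iL(9^i,1),
\]
which is reduced~\cite[Section~2]{ACP}. Up to sign, the lattice of $-L(w,1)$ is the orthogonal complement of $(1,\dots,1)\in\Z^w$, and the vector $(3,\dots,3)$ has norm $9w$. Also $9$ is a square. So the lattices of $P_Y$ and $P_{-Y}$ both embed in diagonal lattices with corank at most one, however large $h$ is.

\section{Proof of Theorem~\ref{t:main}: first half}\label{s:examples}

In this section we prove the last sentence of the theorem. The lens space $L(4,1)$ bounds a rational ball. So does $L(12,5)\#L(3,1)$, whose strings are $(3,2,3)$ and $(3)$, because $L(12,7)\in\FF_3$. Consider the sums with the following strings:
\begin{align*}
A_j&:\quad (4,7,4,7,\dots,7,4),\ \text{with $j\geq1$ entries equal to $7$};\\
B&:\quad (4,7,3,2,3),\ (3);\\
C&:\quad (3,2,3,7,3,2,3),\ (3),\ (3).
\end{align*}
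Let $Y$ be a connected sum of copies of these manifolds, with $k$ weights equal to $7$ in all. Deleting those $k$ vertices from the plumbing graph leaves a subplumbing of $P_Y$ whose boundary bounds a rational ball. Replace the subplumbing by that ball. The result is a negative definite filling of $Y$ with $b_2=k$.

We check that $Y$ is reduced. Every summand has $I\geq0$, so by~\eqref{e:dual} no two summands are mirror images. The summand $L(3,1)$ does not bound a rational ball and does not lie in any $\pm\FF_r$, because its first homology has order $3$. Every other summand has $I\geq2$ and has no $2$ at either end of its string. On the other hand, a lens space that bounds a rational ball has $I\leq1$, by Theorem~\ref{t:main}(1), whose proof does not use this section. Moreover, by Lemma~\ref{l:strings}(b), a string in $\FF_r$ has a $2$ at one end, and its mirror has $I=2-r\leq 0$. So $Y$ is reduced.

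If $1\leq h\leq k$, let $Y$ be the sum of $A_{k-h+1}$ and $h-1$ copies of $A_1$. Then $I_k(Y)=k+h$.

The manifolds $A_1$, $B$, $C$ have $1$, $2$, $3$ summands, and $I_1$ takes the values $2$, $0$, $-2$ on them. If $k\leq h\leq 3k$, let $Y$ be a sum of $k$ of these manifolds with $h$ summands in all. Then $I_k(Y)=4k-2h$. \qed

\section{Algebraic interlude}\label{s:algebra}

We work in the positive definite lattice $\Z^N$, and call the standard basis vectors \emph{coordinates}. A finite set $S\subset\Z^N$ is \emph{linear} if
\begin{itemize}
\item each $v\in S$ has \emph{weight} $a(v):=v\cdot v\geq2$;
\item distinct elements of $S$ have product $0$ or $\pm1$;
\item the graph on $S$ which joins elements with nonzero product is a disjoint union of paths.
\end{itemize}
We speak of the vertices, edges, neighbors and components of $S$, and write $c(S)$ for the number of components. An \emph{end} is a vertex with at most one neighbor. The weights along a component form its string. The Gram matrix of $S$ is positive definite, so $S$ is linearly independent.

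A vector $v$ \emph{hits} a coordinate $e$ if $v\cdot e\neq0$. To \emph{erase} $e$ from $v$ is to replace $v$ by $v-(v\cdot e)e$. Let $\supp S$ be the set of coordinates hit by $S$. The \emph{size} of $e$ is $s(e):=\sum_{v\in S}(v\cdot e)^2$, and $e$ is \emph{private} if $s(e)=1$. Set
\[
\sigma(S):=|\supp S|-|S|\geq0,\qquad I(S):=\sum_{v\in S}(a(v)-3).
\]
Then
\begin{equation}\label{e:sizes}
I(S)=3\sigma(S)+\sum_{e\in\supp S}(s(e)-3).
\end{equation}

A nonempty linear set is \emph{tight} if $\sigma=0$. The \emph{pieces} of $S$ are the classes of the equivalence relation generated by hitting a common coordinate, and $\pi(S)$ is their number. Each piece is a union of components.

A component $K$ is \emph{special} if it has a vertex $w$ with two neighbors such that $K\setminus\{w\}$ is tight. We call $w$ the \emph{center} and $K\setminus\{w\}$ the \emph{legs} of $K$. Let $\beta(S)$ be the number of special components.

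Suppose that $e$ has size two, that it is hit by $v$ and $w$, and that $a(w)\geq3$. The corresponding \emph{contraction} $S'$ of $S$ is obtained by deleting $v$ and erasing $e$ from $w$. We write $w'$ for the shortened vertex. The set $S'$ is linear, and
\begin{equation}\label{e:contr}
I(S)=I(S')+a(v)-2,\qquad \sigma(S)\geq\sigma(S').
\end{equation}

\subsection*{Recollection of previous results}

Two strings are \emph{complementary} if they are the strings of $L(p,q)$ and $L(p,p-q)$. We write $2^{[t]}$ for $t$ consecutive entries equal to $2$. The next lemma collects consequences of Riemenschneider's point rule~\cite{Ri} and of~\cite[Lemmas~3.2, 3.3 and~5.2]{Li2}.

\begin{lem}\label{l:strings}
\textup{(a)} Consider a maximal nonempty block $2^{[t]}$ in a string, adjacent to $d\in\{0,1,2\}$ other entries. It corresponds to an entry $t+d+1$ of the complementary string, and distinct blocks correspond to distinct entries.

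\textup{(b)} Consider the operation which appends a $2$ at one end of a string and adds $1$ to the entry at the other end. The strings of $\FF_r$ are those obtained from $(2,r+1,2)$ by such operations. Equivalently, they consist of an entry $r+1$ between two strings which, read outwards, are complementary. The strings of their mirror images are those obtained from $(3,2^{[r-2]},3)$ by the same operations. \qed
\end{lem}

Up to signs, a tight piece is what Lisca calls a good subset. A bad component in the sense of~\cite[Definition~4.4]{Li2} is special, with center of weight at least $3$. Indeed, it arises from a component $(2,a,2)$, $a\geq 3$, whose outer vertices hit the same two coordinates, by steps that each add one vertex and one coordinate to the legs. This is all we need to know about bad components.

\begin{prop}[Lisca]\label{p:lisca}
Let $Z$ be a tight piece without bad components, with $|Z|\geq3$ and $I(Z)<0$.
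\begin{enumerate}
\item[(a)] We have $c(Z)\leq2$. If $c(Z)=2$, then $I(Z)\geq-2$.
\item[(b)] All coefficients of the vertices lie in $\{0,\pm1\}$. If $|Z|\geq4$, some contraction of $Z$ is a tight piece without bad components.
\item[(c)] If $c(Z)=1$, the lens space with the string of $Z$ bounds a rational ball.
\item[(d)] If $c(Z)=2$ and $I(Z)=-2$, then $Z$ is obtained, up to signs, from $\{e_1+e_2,e_1-e_2\}$ by repeating the following step. Choose a coordinate $f$ of size two and a vertex $x$ hitting it. Take a new coordinate $e$, replace $x$ by $x+e$, and add the vertex $e\pm f$ orthogonal to $x+e$.
\item[(e)] If $|Z|=3$, $c(Z)=2$ and $I(Z)=-1$, then up to signs
\[
Z=\{e_1+e_2+e_3,\ -e_1-e_2+e_3,\ e_1-e_2\}.
\]
\end{enumerate}
\end{prop}

Parts (a), (b) and (e) are~\cite[Lemmas~4.1 and~4.9, Proposition~4.5]{Li2} together with~\cite[Proposition~5.2]{Li1}. Part (c) is proved in~\cite[Sections~7--9]{Li1}. Part (d) is the first subcase of~\cite[Section~5]{Li2}; see also~\cite[Section~3]{ACP}.

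By induction on the number of steps, a set as in (d) has these properties:
\begin{enumerate}
\item[(E1)] its two strings are complementary;
\item[(E2)] two vertices hit at most two common coordinates;
\item[(E3)] exactly two coordinates have size two, and the others have size three;
\item[(E4)] each coordinate of size two is hit by an end of each component, and a vertex hitting both of them is a whole component.
\end{enumerate}

\subsection*{New results}

\begin{lem}\label{l:tight}
Let $B$ be a tight subset of a linear set $S$, and suppose that $w\in S\setminus B$ hits $\supp B$. Then $w$ is the center of a special component whose legs lie in $B$. The two legs have complementary strings when read outwards from $w$. The part of $w$ in $\supp B$ is a unit vector, which lies in the support of the legs.
\end{lem}

\begin{proof}
Let $u\neq0$ be the part of $w$ in $\supp B$. It lies in the rational span of $B$, so it is determined by its products with $B$. Hence $w$ has one or two neighbors in $B$. They are ends of distinct components of $B$. If the string of such a component, read from the neighbor of $w$, has continued fraction $p/q$, then that component contributes $q/p\in(0,1)$ to $u\cdot u$. Since $u\cdot u$ is an integer, there are two such components $A$ and $A'$, their fractions are $p/q$ and $p/(p-q)$, and $u\cdot u=1$.

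The lattice spanned by $A\cup A'$ has determinant $p^2$. The vector $u$ lies in its rational span and has order $p$ modulo it. So $A\cup A'\cup\{u\}$ spans a unimodular sublattice of $\Z^N$. Such a sublattice is spanned by coordinates, and therefore $A\cup A'$ is tight.

Apply the first paragraph to $A\cup A'$. Any further vertex adjacent to $A\cup A'$ would be adjacent to both $A$ and $A'$, and would create a cycle. So $A\cup\{w\}\cup A'$ is a component.
\end{proof}

In particular, the legs $U$ of a special component $K$ satisfy $I(U)=-2$, and no vertex outside $K$ hits $\supp U$. Also, a piece without special components has no tight proper subset.

A coordinate $e$ is a \emph{cut} if it has size two and the vertices $x,y$ hitting it satisfy $x\cdot y=(x\cdot e)(y\cdot e)$. We then call $xy$ a \emph{cut edge}. Let $\kappa(S)$ be the number of cut edges.

Suppose that $x=\pm e\pm f$ has weight two, and that $e$ is a cut hit by $x$ and $y$. Then $y$ does not hit $f$, and any third vertex hitting $f$ is a neighbor of $x$. So there are two possibilities. Either $x$ is an end and $f$ is private, or $x$ has a second neighbor and $f$ is also a cut. In the second case we call $x$ \emph{idle}. Let $H(S)$ be the number of idle vertices.

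A \emph{run} is a maximal path of cut edges whose interior vertices are idle. If $\rho(S)$ is the number of runs, then $\kappa=H+\rho$. Each endpoint of a run either has weight at least $3$, or is an end of weight two with a private coordinate.

To \emph{open} a run, erase one cut for each of its edges and delete all its vertices of weight two. The result is a linear set $S_1$, and the other runs are unchanged. If the run has $j$ edges and $d\in\{0,1,2\}$ of its endpoints survive, then
\begin{equation}\label{e:open}
\begin{gathered}
I(S)=I(S_1)+2d-j-1,\qquad \sigma(S)=\sigma(S_1)+1,\qquad c(S)=c(S_1)+1-d,\\
\kappa(S)=\kappa(S_1)+j,\qquad H(S)=H(S_1)+j-1 .
\end{gathered}
\end{equation}

\begin{lem}\label{l:runs}
Every linear set satisfies $\rho(S)\leq\sigma(S)$. No cut of $S$ lies in the support of a tight subset of $S$.
\end{lem}

\begin{proof}
For the first claim, open the runs one after another. For the second, suppose that a cut $e$, hit by $x$ and $y$, lies in the support of a tight set $B$ containing $x$. If $y\in B$, then $B$ contradicts the first claim. If $y\notin B$, Lemma~\ref{l:tight} shows that $e$ is hit by $y$ and by both neighbors of $y$, so it does not have size two.
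\end{proof}

\begin{prop}\label{p:key}
Every linear set $S$ satisfies
\[
\Phi(S):=I(S)+\sigma(S)+\kappa(S)+2\pi(S)+\beta(S)\geq0 .
\]
If $S$ is a single piece without special components, and an end of $S$ lies on a cut edge, then $\Phi(S)\geq1$.
\end{prop}

\begin{proof}
We use induction on the sum of the weights. The function $\Phi$ is additive over pieces, so we may assume that $S$ is a single piece.

\smallskip\emph{Step 1: special components.}
Let $K$ be special, with center $w$ and legs $U$. If $a(w)=2$, then $K$ is tight, so $S=K$ by Lemma~\ref{l:tight}. In that case $I(S)=-3$ and $\beta(S)=1$, so $\Phi(S)\geq0$.

If $a(w)\geq3$, delete $U$ and erase $\supp U$ from $w$. This replaces $K$ by an isolated vertex of weight $a(w)-1$. It raises $I$ by one, lowers $\beta$ by one, and leaves $\sigma$, $\kappa$ and $\pi$ unchanged. So the induction applies.

From now on $S$ has no special component, and hence no tight proper subset. We will use this in the following form.
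\begin{itemize}
\item[$(*)$] If $S_1$ is a linear set obtained by deleting some vertices of $S$ and altering others, then the legs of each special component of $S_1$ contain an altered vertex.
\end{itemize}

\smallskip\emph{Step 2: cuts.}
Suppose that $S$ has a run, and open it. Every piece and every special component of $S_1$ contains one of the $d$ surviving endpoints. So $\pi(S_1)\leq d$ and $\beta(S_1)\leq d$. By~\eqref{e:open},
\[
\Phi(S)-\Phi(S_1)=2d+2-2\pi(S_1)-\beta(S_1)\geq 2-d\geq0 .
\]
If an end of $S$ lies on a cut edge, choose the run containing that edge. Then either $d\leq1$, or that end becomes isolated and $\beta(S_1)\leq1$. In both cases $\Phi(S)\geq1$. This proves the second assertion.

From now on $S$ has no cuts, so that $\Phi(S)=I(S)+\sigma(S)+2$.

\smallskip\emph{Step 3: private coordinates.}
Suppose that $u$ hits a private coordinate $e$. Erase $e$ from $u$, which lowers $I$ by one. If $u$ now has weight one, we blow down, as follows.

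If a vertex $x=\pm f$ has weight one, then $f$ is hit only by $x$ and its neighbors, each with coefficient $\pm1$. Delete $x$ and erase $f$. The neighbors of $x$ lose one unit of weight, and if there are two of them they become adjacent. This raises $I$ by $0$, $1$ or $2$ according as $x$ has two, one or no neighbors. Repeat while there is a vertex of weight one. The deleted vertices form a subpath of $S$, and they hit only erased coordinates.

Two neighbors $y,y'$ cannot both drop to weight one. If they did, they would be adjacent unit vectors, so both would equal $\pm g$ for some coordinate $g$. Say that $j$ vertices have been deleted at that point. Then $y$, $y'$ and the deleted vertices other than $u$ are $j+1$ vertices of $S$. They hit only $g$ and the $j$ erased coordinates other than $e$. So they form a tight proper subset of $S$, which is impossible.

Next suppose that a vertex with a single neighbor $y$ is blown down, and that $y$ drops to a unit vector $\pm g$. Then $y$ is the only altered vertex left. If $y$ had a further neighbor, $g$ would be a cut of $S$. So $y$ is isolated, and once it is blown down nothing is left, because $S$ is a single piece.

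If the process leaves nothing, then $I(S)\geq-2$ and we are done. Otherwise it ends with a linear set $S_1$ having $\sigma(S_1)=\sigma(S)-1$. There is either one altered vertex, or there are two adjacent ones. Hence $\pi(S_1)=1$, and $\beta(S_1)\leq1$ by $(*)$. Only an edge between altered vertices can be a cut edge of $S_1$. So there are two cases:
\begin{itemize}
\item no end was blown down, $I(S)=I(S_1)+1$ and $\kappa(S_1)\leq1$;
\item exactly one end was blown down, $I(S)=I(S_1)$ and $\kappa(S_1)=0$.
\end{itemize}
In both cases $\Phi(S)\geq\Phi(S_1)\geq0$.

From now on $S$ has no private coordinates.

\smallskip\emph{Step 4: separating vertices.}
Suppose that $S\setminus\{v\}=Z_1\cup Z_2$, where $Z_1$ and $Z_2$ are nonempty and have disjoint supports. Write $v=v_1+v_2$, where $v_1$ is the part of $v$ in $\supp Z_1$. Since $S$ is a single piece, $v_i$ hits $\supp Z_i$ for $i=1,2$. Set $S_i=Z_i\cup\{v_i\}$.

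Assume first that $v_1$ and $v_2$ both have weight at least two. Then each $S_i$ is a linear set with one piece, no cuts, and $\beta(S_i)\leq1$. By induction $I(S_i)+\sigma(S_i)\geq-3$. Moreover
\[
I(S)=I(S_1)+I(S_2)+3,\qquad\sigma(S)=\sigma(S_1)+\sigma(S_2)+1,
\]
so $I(S)+\sigma(S)\geq-2$, as required.

Otherwise, say $v_1=\pm f$. The coordinate $f$ is hit only by $v$ and by neighbors of $v$, and it is neither private nor a cut. So $v$ has two neighbors, both in $Z_1$. The same argument shows that $v_2$ is not a unit vector. The vertex $v_2$ is isolated in $S_2$, so $\beta(S_2)=0$ by $(*)$.

Redefine $S_1$ as $Z_1\cup\{v_1+e\}$, where $e$ is a new coordinate. This is a linear set with one piece and no cuts. If the legs of a special component of $S_1$ contained $v_1+e$, then removing that vertex would leave a tight subset of $Z_1$. So $\beta(S_1)=0$ by $(*)$. The new coordinate raises $I+\sigma$ by two. Therefore
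\[
I(S)+\sigma(S)=\sum_{i=1,2}\bigl(I(S_i)+\sigma(S_i)\bigr)+2\geq-2 .
\]

From now on $S\setminus\{v\}$ has at most one piece, for every $v\in S$.

\smallskip\emph{Step 5: coordinates of size two.}
If every coordinate in $\supp S$ has size at least three, then $I(S)\geq0$ by~\eqref{e:sizes}, and we are done. So let $e$ have size two, and let $v$ and $w$ hit it. If both have weight two, then they hit the same two coordinates, because $e$ is not a cut. In that case $\{v,w\}$ is tight, so $S=\{v,w\}$ and $\Phi(S)=0$.

We may thus assume that $a(w)\geq3$ and form the contraction $S'$. It is a single piece by Step~4. By~\eqref{e:contr},
\begin{equation}\label{e:gain}
\Phi(S)\geq\Phi(S')+a(v)-2-\kappa(S')-\beta(S').
\end{equation}
Every cut of $S'$ is hit by $v$, for otherwise it would be a cut of $S$. By $(*)$ we have $\beta(S')\leq1$, and if $\beta(S')=1$ then the legs $U$ contain $w'$. In that case $v$ hits $\supp U$, because $e$ is not a cut and so $v\cdot w'\neq0$. By Lemma~\ref{l:runs}, $\supp U$ contains no cut of $S'$. Since $v$ also hits $e$, it follows that
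\[
\kappa(S')+\beta(S')\leq a(v)-1 .
\]
If this inequality is strict, then~\eqref{e:gain} finishes the proof.

Suppose that equality holds. Then all nonzero coefficients of $v$ are $\pm1$. The coordinates hit by $v$ are $e$, one cut for each cut edge of $S'$, and, if $\beta(S')=1$, one coordinate in $\supp U$. If $\kappa(S')=0$, then $\beta(S')=1$ and $(U\setminus\{w'\})\cup\{v,w\}$ is a tight proper subset of $S$. So $\kappa(S')>0$.

Let $x,x'$ be the endpoints of a maximal path of cut edges of $S'$. No vertex of a special component lies on a cut edge, by Lemma~\ref{l:runs}. So each of $x,x'$ hits exactly one of the coordinates of $v$, and has product $\pm1$ with $v$. Each is therefore either $w'$ or a neighbor of $v$ in $S$. Two neighbors of $v$ lie in different components of $S'$. Hence one of $x,x'$ is $w'$, and the other is a neighbor of $v$ and thus an end of $S'$.

Since $w'$ lies on a cut edge, $\beta(S')=0$. The second assertion of the proposition, applied to $S'$, gives $\Phi(S')\geq1$. Now~\eqref{e:gain} gives $\Phi(S)\geq0$.
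\end{proof}

\begin{cor}\label{c:lattice}
Let $S$ be a linear set. Then
\begin{enumerate}
\item[(a)] $I(S)+H(S)+\sigma(S)+3c(S)\geq0$;
\item[(b)] if $S$ has no special component and no tight piece, $I(S)+H(S)+4\sigma(S)\geq0$.
\end{enumerate}
\end{cor}

\begin{proof}
By~\eqref{e:open}, opening a run lowers the left side of (a) by $2-d\geq0$. So in (a) we may assume that there are no cuts. Then (a) follows from Proposition~\ref{p:key}, because $\pi\leq c$ and $\beta\leq c$.

In (b) we have $\beta=0$ and $\pi\leq\sigma$. Also $\kappa=H+\rho\leq H+\sigma$ by Lemma~\ref{l:runs}. Apply Proposition~\ref{p:key} again.
\end{proof}

Finally we treat the one case which Proposition~\ref{p:lisca} leaves open.

\begin{lem}\label{l:minusone}
Let $Z$ be a tight piece without special components, with $c(Z)=2$ and $I(Z)=-1$. Then, for some $r\geq2$, one component is a single vertex of weight $r$, and the other component $K$ has the string of the mirror image of a member of $\FF_r$. Moreover, exactly one coordinate has size two, it is hit by the two ends of $K$, and all other coordinates have size three.
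\end{lem}

\begin{proof}
The Gram determinant of a tight set is a square, so $|Z|\neq2$. The case $|Z|=3$ is Proposition~\ref{p:lisca}(e). Let $|Z|\geq4$, and argue by induction on $|Z|$.

The set $Z$ has no cuts and no tight proper subset. Hence any contraction of $Z$ is tight, and each of its tight subsets contains the shortened vertex. In particular, it is a single piece. Let $Z'$ be the contraction given by Proposition~\ref{p:lisca}(b), with $e$, $v$, $w$ as in the definition of a contraction. Since $e$ is not a cut, $v\cdot w'\neq0$.

Suppose first that $v=\pm e\pm f$ has weight two. Then $w$ hits $f$, and so $v\cdot w=0$. If $Z'$ had a special component, its legs would contain $w'$, and together with $v$ they would give a tight proper subset of $Z$. So $Z'$ has no special component. It has no private coordinate either, since removing a vertex with a private coordinate from a tight set leaves a tight set.

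In $Z'$ the coordinate $f$ is hit exactly by $w'$ and the neighbors of $v$, so $v$ has a neighbor. It has only one, because $I(Z')=-1$ and hence $c(Z')\leq2$. Thus $c(Z')=2$, and $f$ has size two in $Z'$. By induction, $w'$ and the neighbor of $v$ are the two ends of the long component of $Z'$. So $Z$ arises from $Z'$ by the operation of Lemma~\ref{l:strings}(b), and it has the stated form.

Now suppose that $a(v)\geq3$. If $v$ is isolated, then $w$ is not, and we exchange their roles. The new contraction has no special component, because its shortened vertex is isolated. So in any case we may assume that $v$ is not isolated and that $Z'$ has no bad component. Then $c(Z')\geq2$ and $I(Z')\leq-2$. By Proposition~\ref{p:lisca}(a) both are equalities. Hence $v=\pm e\pm f\pm g$ has a single neighbor $y$, and $Z'$ satisfies (E1)--(E4).

The vector $v$ is orthogonal to every vertex of $Z'$ other than $y$ and $w'$. If $y\neq w$, its products with these two vertices are $\pm1$. If $y=w$, its product with $w'$ is $\pm2$.

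Let $m$ be the number of vertices of $Z'$ that hit both $f$ and $g$. By (E2) these vertices are pairwise orthogonal, and so are their parts in the span of $f$ and $g$. So $m\leq2$. The number of vertices of $Z'$ having odd product with $v$ is $s(f)+s(g)-2m$, with sizes taken in $Z'$, and this number is at most two.

If $m=2$, one of the two vertices has product $\pm2$ with $v$. Then there are no odd products, so $s(f)=s(g)=2$, and $|Z'|=2$ by (E4). This is a contradiction. Hence $m=1$ and $s(f)=s(g)=2$.

By (E4), the vertex hitting both $f$ and $g$ is a whole component, say of weight $r$. By (E1) the other component of $Z'$ has string $(2^{[r-1]})$, and its ends are $y$ and $w'$. So the long component of $Z$ has string $(3,2^{[r-2]},3)$, with ends $v$ and $w$. By (E3) the sizes are as stated.
\end{proof}

\section{Proof of Theorem~\ref{t:main}: second half}\label{s:main}

Let $Y$ and $W$ be as in the theorem. The closed manifold $P_{-Y}\cup W$ is negative definite, with second Betti number $b_2(P_{-Y})+k$. By Donaldson's theorem~\cite{Do} its intersection form is diagonal. After reversing the sign of the form, the classes of the spheres of $P_{-Y}$ give a linear set $S$. Its strings are those of $-Y$, and by~\eqref{e:dual}
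\begin{equation}\label{e:S}
c(S)=h,\qquad \sigma(S)\leq k,\qquad I(S)=-2h-I(Y).
\end{equation}

We first bound the number of idle vertices. Consider a maximal block $2^{[t]}$ of $S$, adjacent to $d$ other vertices, which contains an idle vertex. All edges that meet this block are cut edges, and they form a single run. The block contains $t+d-2$ idle vertices. By Lemma~\ref{l:strings}(a) this number equals $a-3$ for a weight $a$ of $Y$, and distinct blocks give distinct entries in the list of weights. Distinct blocks also give distinct runs, so by Lemma~\ref{l:runs} there are at most $k$ such blocks. Hence
\begin{equation}\label{e:H}
H(S)\leq E:=\sum_{i\leq\min(k,n)}\max(a_i-3,0).
\end{equation}
Corollary~\ref{c:lattice}(a), \eqref{e:S} and~\eqref{e:H} give
\begin{equation}\label{e:one}
I(Y)-E\leq k+h .
\end{equation}

Now let $Y$ be reduced, so that $-Y$ is reduced as well. By Lemmas~\ref{l:tight} and~\ref{l:strings}(b), a special component with center of weight $r+1\geq3$ would give a summand of $-Y$ in $\FF_r$. So there is no such component, and in particular $S$ has no bad component. A special component with center of weight two would be a tight piece with $c=1$ and $I=-3$. By Proposition~\ref{p:lisca}(c) it would give a summand that bounds a rational ball. So $S$ has no special component at all.

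We claim that every tight piece $Z$ of $S$ has $I(Z)\geq0$. Suppose that $I(Z)<0$. If $|Z|\leq2$, then, since its Gram determinant is a square, $Z$ consists of two orthogonal vertices of weight two. These give the mirror pair $L(2,1)\#L(2,1)$. If $|Z|\geq3$, Proposition~\ref{p:lisca}(a) leaves three cases:
\begin{itemize}
\item $c(Z)=1$, and a summand bounds a rational ball, by Proposition~\ref{p:lisca}(c);
\item $c(Z)=2$ and $I(Z)=-2$, and there is a mirror pair, by (E1);
\item $c(Z)=2$ and $I(Z)=-1$, and $Y$ has a summand in some $\FF_r$, by Lemma~\ref{l:minusone}.
\end{itemize}
Each possibility contradicts the assumption that $Y$ is reduced, which proves the claim.

Apply Corollary~\ref{c:lattice}(b) to the union of the pieces of $S$ that are not tight. Together with the claim, this gives $I(S)+H(S)+4\sigma(S)\geq0$. By~\eqref{e:S} and~\eqref{e:H},
\begin{equation}\label{e:two}
I(Y)-E\leq 4k-2h .
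\end{equation}

If $k=0$, or if $1\leq k\leq n$ and $a_k\geq3$, then $I(Y)-E=I_k(Y)$. In these cases~\eqref{e:one} and~\eqref{e:two} are the inequalities (1) and (2) of the theorem.

The remaining cases are elementary. If $k>n$, then $I_k(Y)=0$ and $h<k$, so both inequalities hold. If $1\leq k\leq n$ and $a_k=2$, then $I_k(Y)=k-n\leq0$, which gives (1). If moreover $Y$ is reduced, then it has at most $k-1$ weights larger than $2$ and at most one summand $L(2,1)$. So at most $k$ of its strings have length one. Hence $2h\leq n+k$, and $I_k(Y)+2h\leq2k$, which gives (2). \qed

\end{document}
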